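# Sharp Minimax Rates for Discriminant Analysis in Latent Factor Models with Weak Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider binary classification from $n$ labelled observations of $p$ features that are noisy linear functions of $K$ latent Gaussian factors. Bing and Wegkamp (2023) determined the minimax excess risk up to logarithmic factors when the signal-to-noise ratio $\xi$ exceeds a multiple of $1+p/n$. We remove both the logarithmic gap and this condition. When the Mahalanobis distance $\Delta$ between the latent classes is bounded, the minimax excess risk is of order $\min\{\Delta,\ K/(n\Delta)+\Delta/\xi+\Delta p/(n\xi^2)\}$ for all $n$, $\xi$ and $p\ge K\ge2$. The signal needed for consistency is therefore of order $\sqrt{p/n}$ rather than $p/n$. For growing $\Delta$, we identify the polynomial factor and the order of the loss in the exponent. The rates are attained by a spectral classifier that does not know $K$, including in models where projection on the leading $K$ principal components is inconsistent. Under Gaussian noise, the same classifier also attains the minimax rate relative to the Bayes rule of the observed features, which we determine.

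## 1. Introduction

When many features are driven by a few hidden factors, it is natural to compress the features before classifying them. This paper determines how strong the factors must be for classification to succeed, and how much accuracy is lost by not observing them.

We work in the model of Bing and Wegkamp (2023), referred to as BW below. The data $\mathbf D$ consist of $n$ independent copies of $(X,Y)\in\mathbb R^p\times\{0,1\}$ with
$$X=AZ+W. \tag{1.1}$$
The $p\times K$ matrix $A$ is unknown, and neither $Z$ nor $W$ is observed. The following assumptions hold throughout.

- (i) $A$ has rank $K$, and $W$ is independent of $(Z,Y)$.
- (ii) $Z\mid Y=k\sim N_K(\alpha_k,\Sigma_{Z|Y})$, with $\Sigma_{Z|Y}\succ0$ and $\alpha_0\ne\alpha_1$.
- (iii) $W=\Sigma_W^{1/2}\widetilde W$, where $\Sigma_W\succeq0$, the vector $\widetilde W$ has mean zero and identity covariance, and $\mathbb E\exp(u^\top\widetilde W)\le\exp(\gamma^2\|u\|_2^2/2)$ for all $u$.
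- (iv) $\pi_k=\mathbb P(Y=k)\ge\underline\pi$ for $k=0,1$.

Here $\gamma\ge1$ and $\underline\pi\in(0,1/2]$ are fixed. Write $\Delta^2=(\alpha_1-\alpha_0)^\top\Sigma_{Z|Y}^{-1}(\alpha_1-\alpha_0)$, and let $\lambda_1\ge\dots\ge\lambda_K$ be the nonzero eigenvalues of $A\Sigma_{Z|Y}A^\top$. The error of a classifier on a new pair is $R_x(\hat g)=\mathbb P\{\hat g(X)\ne Y\mid\mathbf D\}$. We compare it with the Bayes errors $R_z^*\le R_x^*$ of classifiers based on $Z$ and on $X$, respectively.

Fix $M>1$. The parameter space $\Theta=\Theta(\lambda,\sigma,\Delta)$ of BW consists of the models with $\pi_0=\pi_1$, separation $\Delta$, and
$$M^{-1}\sigma^2I_p\preceq\Sigma_W\preceq M\sigma^2I_p,\qquad \lambda/M\le\lambda_K\le\lambda_1\le M\lambda .$$
Let $\Theta_G$ be its subset with Gaussian noise, and put $\xi=\lambda/\sigma^2$.

For $\Delta\asymp1$, Theorem 3 of BW bounds the minimax value of $R_x(\hat g)-R_z^*$ from below by $K/n+1/\xi+p/(n\xi^2)$. Their Theorem 10 and Corollary 11 bound it from above by $K\log^2n/n+\log n/\xi$. Both bounds require $\xi\gtrsim1+p/n$, and under that condition the term $p/(n\xi^2)$ never dominates $1/\xi$. The later bounds for the interpolating classifier (Bing and Wegkamp, 2022) and for regression-based classifiers (Bing, Li and Wegkamp, 2026) also carry logarithmic factors. To our knowledge, BW remains the best result on this minimax problem.

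### 1.1. Contributions

Our results are expressed through
$$r_n(d)=\frac dn\Big(1+\frac1{\Delta^2}\Big),\qquad \rho_n=r_n(K)+\frac1\xi+\frac{p}{n\xi^2},\qquad \Psi_\Delta(r)=\Delta\,r\exp\Big\{-(1-r)\frac{\Delta^2}8\Big\}.$$

#### 1.1.1. Minimax lower bounds for all signal strengths

Theorem 2 shows that every classifier has worst-case excess risk at least $\Psi_\Delta(c(1\wedge\rho_n))$ with constant probability. The only condition is $2\le K\le p$. The range $\xi\ll p/n$ is handled by a change of measure on the test point.

#### 1.1.2. A classifier that attains the lower bounds

We construct a classifier with excess risk at most $\Psi_\Delta(1\wedge C\rho_n)$, with any prescribed probability (Theorems 6 and 7). In particular, for bounded $\Delta$,
$$\inf_{\hat g}\sup_{\Theta}\ \mathbb E\,[R_x(\hat g)-R_z^*]\ \asymp\ \min\Big\{\Delta,\ \frac K{n\Delta}+\frac\Delta\xi+\frac{\Delta p}{n\xi^2}\Big\}. \tag{1.2}$$
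For $\Delta\asymp1$, uniform consistency is thus possible if and only if $K/n\to0$ and $\xi/(1+\sqrt{p/n})\to\infty$. The upper bound extends beyond $\Theta$ and does not involve the condition number $\lambda_1/\lambda_K$. Proposition 8 shows that the projection used in BW cannot deliver (1.2).

#### 1.1.3. Optimal rates relative to the Bayes rule of the features

Over $\Theta_G$, and for $\xi\ge1+\Delta^2$, the same two bounds hold for $R_x(\hat g)-R_x^*$ with $\rho_n$ replaced by
$$\rho_n^x=\rho_n\wedge r_n(p).$$
The lower bound for this benchmark in Remark 5 of BW has no term $1/\xi$. Our result shows that the term $\min\{1/\xi,r_n(p)\}$ is unavoidable.

Section 2 contains the lower bounds, and Section 3 describes the classifier. Section 4 analyzes classifiers based on arbitrary projections, and Section 5 applies this analysis to our choice of projection. All proofs are in the Appendix.

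**Notation.** The standard normal density and distribution function are $\varphi$ and $\Phi$. For matrices, $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$ and $\sigma_k(\cdot)$ denote the operator norm, the Frobenius norm and the $k$th largest singular value. For random variables, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb P)$, and $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. The positive constants $c,C$ may change from line to line. They depend only on $\gamma$, $\underline\pi$, $M$ and the tuning constant $L$ of Section 3.

## 2. Excess risk and its minimax lower bounds

### 2.1. The two benchmarks

Define
$$\eta=\Sigma_{Z|Y}^{-1}(\alpha_1-\alpha_0),\qquad U=\frac1\Delta\,\eta^\top\Big(Z-\frac{\alpha_0+\alpha_1}2\Big),\qquad \ell=\log\frac{\pi_1}{\pi_0}.$$
Then $U\mid Y\sim N((Y-\frac12)\Delta,1)$, and
$$Z=\frac{\alpha_0+\alpha_1}2+\frac{\alpha_1-\alpha_0}{\Delta}\,U+Z^\perp, \tag{2.1}$$
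where $Z^\perp$ is centered, Gaussian and independent of $(U,Y)$. Hence $(Z,X)$ is independent of $Y$ given $U$, and the log-odds of $Y$ given $Z$ equal $G^*=\Delta U+\ell$. It follows that every $g:\mathbb R^p\to\{0,1\}$ satisfies
$$R_x(g)-R_z^*=\int w(u)\,\mathbb P\big\{g(X)\ne\mathbf 1\{G^*\ge0\}\mid U=u\big\}\,du, \tag{2.2}$$
where
$$w(u)=\big|\pi_1\varphi(u-\tfrac\Delta2)-\pi_0\varphi(u+\tfrac\Delta2)\big|=2\sqrt{\pi_0\pi_1}\,e^{-\Delta^2/8}\varphi(u)\sinh\frac{|\Delta u+\ell|}2 .$$

The next lemma interprets $\Psi_\Delta(r)$ as the cost of losing a fraction $r$ of the squared separation.

**Lemma 1.**

1. *The function $\Psi_\Delta$ is increasing on $[0,\infty)$, and $\Psi_\Delta(ar)\le a\Psi_\Delta(r)$ for $0\le a\le1$.*
2. *For $0\le r\le1$, we have $\Psi_\Delta(r/22)\le\Phi(\Delta/2)-\Phi(\Delta\sqrt{1-r}/2)\le\Psi_\Delta(r)$.*
3. *If $\pi_0=\pi_1$, every classifier satisfies $R_x(g)-R_z^*\le\Delta=\Psi_\Delta(1)$.*
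4. *On $\Theta_G$, the Mahalanobis distance $\Delta_x$ between the two classes of $X$ satisfies $\Delta^2/(1+M^2/\xi)\le\Delta_x^2\le\Delta^2$. Consequently, $R_x^*-R_z^*\le\Psi_\Delta(M^2/\xi)$.*

*Proof.* See Appendix A.1. ∎

### 2.2. Lower bounds of the excess risk

**Theorem 2.** *There is a constant $c>0$, depending only on $M$, such that the following hold for all $n\ge1$, $2\le K\le p$ and $\lambda,\sigma,\Delta>0$. The infima are over all classifiers.*

1. *We have*
$$\inf_{\hat g}\sup_{\Theta_G}\ \mathbb P\big\{R_x(\hat g)-R_z^*\ge\Psi_\Delta\big(c(1\wedge\rho_n)\big)\big\}\ge\frac17 .$$
2. *If $\xi\ge1$, then*
$$\inf_{\hat g}\sup_{\Theta_G}\ \mathbb P\big\{R_x(\hat g)-R_x^*\ge\Psi_\Delta\big(c(1\wedge\rho_n^x)\big)\big\}\ge\frac17 .$$

*Proof.* See Appendix B. ∎

*Remark 1 (Dependence on $\Delta$).* BW state their bounds in terms of $(\omega_n^*)^2=K/n+\Delta^2/\xi+\Delta^2p/(n\xi^2)$. For $\Delta\to\infty$, their rate is $(\omega_n^*)^2\exp\{-(1/8+o(1))\Delta^2\}$, which leaves a factor $e^{o(\Delta^2)}$ undetermined. Theorems 2 and 7 show that, for small $\rho_n$, the polynomial factor is of order $\Delta\rho_n$ and the loss in the exponent is of order $\Delta^2\rho_n$.

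For $\Delta\to0$, part 3 of their Theorem 3 states the lower bound $\omega_n^*\min\{\omega_n^*/\Delta,1\}$. By Lemma 1(3), this cannot hold on a class with separation $\Delta=o(\omega_n^*)$. The correct order is $\min\{(\omega_n^*)^2/\Delta,\Delta\}$, as in (1.2).

*Remark 2 (Proof technique).* For the term $r_n(K)$, we show that no classifier performs well under two hypotheses of a packing, and then apply a Fano-type inequality. This scheme is used by Azizyan, Singh and Wasserman (2013) and by BW.

For the term $p/(n\xi^2)$, we put a Gaussian prior on one column of $A$, as Ndaoud (2022) does for the center of a Gaussian mixture. We then alter the law of the test point so that the scores $U=u$ and $U=-u$ become indistinguishable. The joint law of the parameter and the training data is left unchanged. This yields a bound in probability, even when the excess risk is exponentially small.

*Remark 3 (Comparison with the existing literature).* The threshold $\sqrt{p/n}$ is known in singular subspace estimation and clustering (Cai and Zhang, 2018; Ndaoud, 2022; Abbe, Fan and Wang, 2022). For supervised Gaussian mixtures, Minsker, Ndaoud and Shen (2021) determine the misclassification error up to constants in the exponent, which does not determine the excess risk. The form of $r_n(K)$ agrees with classical fixed-dimension expansions (Efron, 1975). Its factor $\Delta^{-2}$ also appears in the bounds of Gadat, Gerchinovitz and Marteau (2020) for the white noise model.

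## 3. Methodology

Split the data into three blocks of size $m=\lfloor n/3\rfloor$. The first two blocks provide the projections, and the third is used to fit the classifier.

### 3.1. Projections from a cross-Gram matrix

Let $\mathbf X_1,\mathbf X_2\in\mathbb R^{m\times p}$ be the feature matrices of the first two blocks, and let $\Pi=I_m-m^{-1}\mathbf 1_m\mathbf 1_m^\top$. Let $\mathbf V_k$ contain the first $k$ left singular vectors of $\mathbf G$, and define $B_k$, by
$$\mathbf G=\Pi\mathbf X_1\mathbf X_2^\top\Pi,\qquad B_k=\mathbf X_1^\top\Pi\mathbf V_k\in\mathbb R^{p\times k}. \tag{3.1}$$
The matrix $\mathbf G$ is the cross-data matrix of Yata and Aoshima (2010); see Nakayama (2026) for recent high-probability bounds. Unlike the ordinary Gram matrix, it does not involve the squared norms of the noise vectors.

### 3.2. The classifier and the choice of dimension

Let $\mathcal F_k$ be the space of affine functions of $B_k^\top x$. Let $\hat f_k\in\mathcal F_k$ be a least squares fit of $Y$ on the third block, and let $\hat s_k^2$ be its mean squared residual. With $\bar k=\lfloor m/L\rfloor$, choose
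$$\hat k\in\mathop{\arg\min}_{1\le k\le\bar k}\Big\{\hat s_k^2+L\,\hat s_{\bar k}^2\,\frac km\Big\}. \tag{3.2}$$
This is the criterion of Mallows (1973) with a larger penalty. The constant $L$ is fixed and sufficiently large, depending only on $\gamma$ and $\underline\pi$.

Let $\hat\pi$ be the mean label in the third block. Our classifier is
$$\hat g_L(x)=\mathbf 1\Big\{\hat f_{\hat k}(x)-\frac12+\hat s_{\hat k}^2\,h(\hat\pi)\ge0\Big\},\qquad h(\pi)=\log\frac\pi{1-\pi}-\frac{\pi-1/2}{\pi(1-\pi)}. \tag{3.3}$$
If $\bar k=0$ or $\hat\pi\in\{0,1\}$, we set $\hat g_L=0$. For a given projection, (3.3) is the two-step rule of Section 3.1 of BW, written in terms of the residual variance. Our procedure differs from theirs in (3.1) and (3.2).

## 4. A general bound for the excess classification error

Theorem 5 of BW truncates the error of the estimated discriminant function, which costs a factor $\log n$. We integrate this error against the weight in (2.2) instead.

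**Proposition 3.** *Let $G$ be an affine function on $\mathbb R^p$ with $\|G(X)-G^*\|\le\omega$, where $\omega>0$. Then*
$$R_x(\mathbf 1\{G\ge0\})-R_z^*\le\Psi_\Delta\Big(\frac{C\omega^2}{\Delta^2}\Big)\exp\Big\{-\frac{c\,\ell^2}{\Delta^2+\omega^2}\Big\}.$$

*Proof.* See Appendix A.2. ∎

We measure the quality of a projection $B$ by
$$\nu(B)=\inf\big\{\vartheta^\top\Sigma_W\vartheta/\Delta^2:\ \vartheta\in\mathrm{col}(B),\ A^\top\vartheta=\eta\big\}.$$
This is the smallest relative noise variance with which $\eta^\top Z$ can be recovered from $B^\top X$. It can be small even when $\mathrm{col}(B)$ is nearly orthogonal to $\mathrm{col}(A)$. The idea that a useful projection need not estimate the loadings also underlies the diversified projections of Fan and Liao (2019).

**Theorem 4.** *Let $B_j\in\mathbb R^{p\times j}$, $j\le\bar k$, be deterministic matrices with nested column spaces, and define $\hat g_L$ by (3.2) and (3.3). Suppose that $k\ge1$ and $t\ge1$ satisfy $k+t\le cn$ and $\nu(B_k)\le c$. Then, with probability at least $1-2e^{-t}$,*
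$$R_x(\hat g_L)-R_z^*\le\Psi_\Delta(C\rho)\exp\Big\{-\frac{c\,\ell^2}{\Delta^2(1+\rho)}\Big\} \tag{4.1}$$
*holds with $\rho=r_n(k+t)+\nu(B_k)$.*

*Proof.* See Appendix A.2. ∎

The last factor in (4.1) equals one for balanced classes. For unbalanced classes, it gives exponentially fast rates when $\Delta$ is small.

## 5. Rates of convergence of the cross-Gram classifier

For general $A$ and $\Sigma_W$, the relevant noise level is
$$\zeta=\frac{\|\Sigma_W\|_{\rm op}}{\lambda_K}+\frac{\mathrm{tr}(\Sigma_W^2)}{n\lambda_K^2}.$$

### 5.1. Upper bounds

**Proposition 5.** *Let $t\ge1$, $K+t\le cn$ and $\zeta\le c$. With probability at least $1-6e^{-t}$, the matrix $B_K$ in (3.1) satisfies $\nu(B_K)\le C\zeta$.*

*Proof.* See Appendix A.3. ∎

Conditioning on the first two blocks and applying Theorem 4 with $k=K$ gives our main upper bound.

**Theorem 6.** *Let $t\ge1$, $K+t\le cn$ and $\zeta\le c$. With probability at least $1-8e^{-t}$, the classifier of Section 3 satisfies (4.1) with $\rho=r_n(K+t)+\zeta$.*

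*Remark 4 (Comparison with earlier upper bounds).* Theorem 10 of BW assumes that $K\log n\lesssim n$ and $\lambda_K\gtrsim\kappa^2\{\|\Sigma_W\|_{\rm op}+\mathrm{tr}(\Sigma_W)/n\}$, where $\kappa$ is the ratio of the extreme nonzero eigenvalues of $A\,\mathrm{Cov}(Z)A^\top$. These conditions imply $\zeta\lesssim\|\Sigma_W\|_{\rm op}/\lambda_K$, so for $\Delta\asymp1$ Theorem 6 gives their rate without its logarithms. It also dispenses with $\kappa$, and it replaces $\mathrm{tr}(\Sigma_W)/n$ in the signal condition by $\{\mathrm{tr}(\Sigma_W^2)/n\}^{1/2}$. A quantity like the second term of $\zeta$ appears in Zhao (2026), who studies a corrected principal component regression in Gaussian linear models with spikes of comparable size.

### 5.2. Minimax optimality

**Theorem 7.** *Let $n\ge1$, $2\le K\le p$ and $\lambda,\sigma,\Delta>0$.*

1. *For all $t\ge1$,*
$$\sup_\Theta\ \mathbb P\big\{R_x(\hat g_L)-R_z^*>\Psi_\Delta(1\wedge Ct\rho_n)\big\}\le8e^{-t}.$$
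2. *If $\xi\ge1+\Delta^2$, then for all $t\ge1$,*
$$\sup_{\Theta_G}\ \mathbb P\big\{R_x(\hat g_L)-R_x^*>\Psi_\Delta(1\wedge Ct\rho_n^x)\big\}\le8e^{-t}.$$
3. *If $\Delta\le\Delta_0$ or $\Delta^2\rho_n\le c$, then, with constants that may also depend on $\Delta_0$,*
$$\inf_{\hat g}\sup_\Theta\ \mathbb E\,[R_x(\hat g)-R_z^*]\asymp\Delta\,(1\wedge\rho_n)\,e^{-\Delta^2/8}.$$

*Proof.* See Appendix A.3. ∎

Parts 1 and 2 match Theorem 2 up to the constant inside $\Psi_\Delta$, and part 3 contains (1.2). When $\Delta\to\infty$, the two theorems show that the oracle exponent, $\log R_x(\hat g)=-(1+o_{\mathbb P}(1))\Delta^2/8$, is attainable uniformly over $\Theta$ if and only if $\rho_n\to0$. If $\Delta\to\infty$ and $\rho_n$ is not small, our upper bound is trivial, and we do not determine the best exponent in that case.

### 5.3. Inconsistency of the ordinary principal components

Under assumption (iii), the norms of the noise vectors need not concentrate. Their fluctuations can then determine the leading principal components.

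**Proposition 8.** *Let $K=2$, $\Delta=\sigma=1$ and $\gamma\ge\sqrt2$. There are dimensions $p_n$ and models in $\Theta$ with $\rho_n\asymp n^{-1/2}$ for which the following holds. If $\mathbf U_2$ contains the two leading right singular vectors of a centered sample of $n$ feature vectors, independent of $(X,Y)$, then*
$$\inf_g\ \mathbb P\{g(\mathbf U_2^\top X)\ne Y\mid\mathbf U_2\}\to\tfrac12\quad\text{in probability}.$$

*Proof.* See Appendix A.3. ∎

In these models, the classifiers in Theorems 9 and 10 of BW are asymptotically no better than guessing, while $\hat g_L$ has excess risk $O_{\mathbb P}(n^{-1/2})$.

## Appendix A. Main proofs

This appendix proves all results except Theorem 2, which is proved in Appendix B. The auxiliary Lemmas 11–14 are stated in Appendix C.

### A.1. Proof of Lemma 1

Part 1 is clear from the definition. The difference in part 2 equals
$$\int_0^r\frac{\Delta}{4\sqrt{1-x}}\,\varphi\Big(\frac{\Delta\sqrt{1-x}}2\Big)dx .$$
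Restricting the integral to $[r/2,r]$ gives the lower bound $\Psi_\Delta(r/2)/(4\sqrt{2\pi})\ge\Psi_\Delta(r/22)$. The difference is also at most $\frac\Delta2(1-\sqrt{1-r})\,\varphi(\Delta\sqrt{1-r}/2)\le\Psi_\Delta(r)$.

For part 3, note that $R_x(g)=1-R_x(1-g)\le1-R_z^*$ and $1-2R_z^*=2\Phi(\Delta/2)-1\le\Delta$.

For part 4, we have $R_x^*=\Phi(-\Delta_x/2)$, where
$$\Delta_x^2=\sup_{\vartheta\ne0}\frac{\{\vartheta^\top A(\alpha_1-\alpha_0)\}^2}{\vartheta^\top(A\Sigma_{Z|Y}A^\top+\Sigma_W)\vartheta}\le\Delta^2 .$$
Let $\vartheta_0\in\mathrm{col}(A)$ solve $A^\top\vartheta_0=\eta$. Then
$$\lambda_K\|\vartheta_0\|_2^2\le\vartheta_0^\top A\Sigma_{Z|Y}A^\top\vartheta_0=\Delta^2. \tag{A.1}$$
Taking $\vartheta=\vartheta_0$ gives the lower bound on $\Delta_x^2$. The last claim follows from part 2. ∎

### A.2. Proofs of Section 4

Every affine function $f$ of $(Y,Z,W)$ is a sum of independent terms $a+b(Y-\pi_1)+u^\top(Z-\alpha_Y)+v^\top W$. By (ii)–(iv), it therefore satisfies
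$$\|f\|_{\psi_2}\le C\|f\|. \tag{A.2}$$
By (2.1), every affine function of $(Z,W)$ can also be written as
$$a+bU+N,\qquad N\text{ centered and independent of }(U,Y). \tag{A.3}$$

**Proof of Proposition 3.** Write $G(X)-G^*$ in the form (A.3). Since $\mathrm{Var}(U)=1+\pi_0\pi_1\Delta^2$,
$$(a+b\,\mathbb EU)^2+b^2(1+\pi_0\pi_1\Delta^2)+\|N\|^2\le\omega^2 .$$
As $|\mathbb EU|\le\Delta/2$, this gives $|b|\le\omega$ and $|a|\le C\omega$. By (A.2), $\mathbb P\{|a+N|\ge x\omega\}\le2e^{-cx^2}$ for all $x\ge0$.

Condition on $U=u$ and put $y=\Delta u+\ell$. Let $q(u)$ be the conditional probability that $\mathbf 1\{G(X)\ge0\}\ne\mathbf 1\{y\ge0\}$. This event forces $|a+N|\ge|y|-\omega|u|$. Hence, for some constant $c_1>0$,
$$\varphi(u)q(u)\le\exp\Big\{-\frac{u^2}2-c\Big(\frac{|y|}\omega-|u|\Big)_+^2\Big\}\le\exp\Big\{-2c_1\Big(u^2+\frac{y^2}{\omega^2}\Big)\Big\}.$$
The Cauchy–Schwarz inequality gives $\ell^2=(y-\Delta u)^2\le(\Delta^2+\omega^2)(u^2+y^2/\omega^2)$. With $v=\omega^2/(2c_1)$, we conclude that
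$$\varphi(u)q(u)\le\exp\Big\{-\frac{c_1\ell^2}{\Delta^2+\omega^2}\Big\}\,e^{-y^2/(2v)} .$$
Insert this into (2.2), use $2\sqrt{\pi_0\pi_1}\le1$, and change variables from $u$ to $y$. The claim follows because, by Lemma 14,
$$\frac2\Delta e^{-\Delta^2/8}\int_0^\infty\sinh(y/2)\,e^{-y^2/(2v)}dy\le\frac v\Delta\,e^{-(\Delta^2-v)/8}=\Psi_\Delta(v/\Delta^2).\qquad∎$$

**Proof of Theorem 4.**

*Step 1: the population regression.* Put
$$s^2=\frac{\pi_0\pi_1}{1+\pi_0\pi_1\Delta^2},\qquad f^*=\pi_1+s^2\Delta(U-\mathbb EU).$$
Since $\mathrm{Cov}(U,Y)=\pi_0\pi_1\Delta$, the function $f^*$ is the best affine predictor of $Y$ from $U$, and $\|Y-f^*\|=s$. By (A.3), $Y-f^*$ is orthogonal to every affine function of $(Z,W)$. From $\mathbb EU=(\pi_1-\frac12)\Delta$ and $1-s^2\Delta^2=s^2/(\pi_0\pi_1)$, we obtain
$$s^2G^*=f^*-\tfrac12+s^2h(\pi_1). \tag{A.4}$$
If $A^\top\vartheta=\eta$, then $f^*+s^2\vartheta^\top W$ is an affine function of $\vartheta^\top X$. The $L^2$ projection $f_k$ of $f^*$ on $\mathcal F_k$ therefore satisfies
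$$\|f_k-f^*\|^2\le s^4\Delta^2\nu(B_k)\le s^2. \tag{A.5}$$

*Step 2: concentration.* Let $\langle\cdot,\cdot\rangle_m$ and $\|\cdot\|_m$ be the empirical inner product and norm on the third block. The space $\mathcal V_j=\mathcal F_j+\mathrm{span}(f^*,Y)$ has dimension at most $j+3$. Apply Lemma 11 to $\mathcal V_j$ with $t+j$ in place of $t$, and take a union bound. With probability at least $1-2e^{-t}$, for all $1\le j\le\bar k$ and $f,f'\in\mathcal V_j$,
$$|\langle f,f'\rangle_m-\langle f,f'\rangle|\le\delta_j\|f\|\|f'\|,\qquad\delta_j^2=C_1(j+t)/m. \tag{A.6}$$
Here $C_1\ge1$ depends only on $\gamma$ and $\underline\pi$. We take $L\ge32C_1$ and $c$ small, so that every $\delta_j\le1/4$. From now on we work on the event (A.6).

For $f\in\mathcal F_j$, we have $|\langle Y-f^*,f-f^*\rangle_m|\le\delta_js\|f-f^*\|$. Expanding the square and using $2xy\le x^2/4+4y^2$ gives
$$\tfrac12\|f-f^*\|^2-4\delta_j^2s^2\le\|Y-f\|_m^2-\|Y-f^*\|_m^2\le\tfrac32\|f-f^*\|^2+4\delta_j^2s^2. \tag{A.7}$$
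Moreover, $\|Y-f\|_m^2$ lies between $3/4$ and $5/4$ times $s^2+\|f-f^*\|^2$. Together with (A.5), this yields $\frac34s^2\le\hat s_{\bar k}^2\le\frac52s^2$.

*Step 3: the selected dimension.* Write $\hat e=\|\hat f_{\hat k}-f^*\|$. Compare the criterion (3.2) at $\hat k$ and at $k$, and use $\hat s_k^2\le\|Y-f_k\|_m^2$ and (A.7). This gives
$$\frac{\hat e^2}2-4\delta_{\hat k}^2s^2+\frac{3Ls^2\hat k}{4m}\le\frac32\|f_k-f^*\|^2+4\delta_k^2s^2+\frac{5Ls^2k}{2m}.$$
Since $4\delta_{\hat k}^2\le L\hat k/(8m)+4C_1t/m$, it follows that
$$\hat e^2+s^2\delta_{\hat k}^2\le Cs^2\chi,\qquad\chi:=\frac{k+t}n+s^2\Delta^2\nu(B_k)\le2c. \tag{A.8}$$

*Step 4: the intercept.* By (A.6)–(A.8),
$$|\hat s_{\hat k}^2-s^2|\le\delta_1s^2+\tfrac32\hat e^2+4\delta_{\hat k}^2s^2\le Cs^2\sqrt\chi,\qquad|\hat\pi-\pi_1|\le\delta_1\le C\sqrt\chi .$$
For small $c$, we have $\hat\pi\in[\underline\pi/2,1-\underline\pi/2]$, where $h$ is bounded and Lipschitz. Let $G=s^{-2}\{\hat f_{\hat k}-\frac12+\hat s_{\hat k}^2h(\hat\pi)\}$, so that $\hat g_L=\mathbf 1\{G\ge0\}$. By (A.4), (A.8) and $s\le1$,
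$$\|G(X)-G^*\|^2\le\frac{C\chi}{s^2}=C\Big\{\Big(\frac1{\pi_0\pi_1}+\Delta^2\Big)\frac{k+t}n+\Delta^2\nu(B_k)\Big\}\le C\Delta^2\rho .$$
Proposition 3 completes the proof. ∎

### A.3. Proofs of Section 5

**Proof of Proposition 5.** Let the columns of $Q\in\mathbb R^{p\times K}$ be an orthonormal basis of $\mathrm{col}(A)$, and let $P=I_p-QQ^\top$. For $j=1,2$, write $\mathbf W_j=\widetilde{\mathbf W}_j\Sigma_W^{1/2}$ for the noise matrix of block $j$, and put $F_j=\Pi\mathbf X_jQ$. Since $\mathbf X_jP=\mathbf W_jP$,
$$\mathbf G=F_1F_2^\top+E,\qquad E=\Pi\mathbf W_1P\mathbf W_2^\top\Pi .$$

*Step 1: the signal.* We have $\mathrm{Cov}(Q^\top X)\succeq\lambda_KI_K$. Also, $\|F_jx\|_2^2/m$ is the minimum over $a\in\mathbb R$ of the empirical second moment of $x^\top Q^\top X-a$. Apply Lemma 11 to the affine functions of $Q^\top X$. With probability at least $1-4e^{-t}$,
$$\sigma_K(F_j)^2\ge m\lambda_K/2\quad(j=1,2),\qquad\text{hence}\qquad\sigma_K(F_1F_2^\top)\ge m\lambda_K/2 .$$

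*Step 2: the noise.* Let $\Gamma=\Sigma_W^{1/2}P\mathbf W_1^\top$. Then $\Gamma^\top=\widetilde{\mathbf W}_1H$, where $H=\Sigma_W^{1/2}P\Sigma_W^{1/2}$ satisfies $0\preceq H\preceq\Sigma_W$. By Lemma 12 and $\zeta\le1$, with probability at least $1-e^{-m}$,
$$\|\Gamma\|_{\rm op}\le C\big(\|\Sigma_W\|_F+\sqrt m\,\|\Sigma_W\|_{\rm op}\big)\le C\lambda_K\sqrt{m\zeta}.$$
The matrix $\Gamma$ has rank at most $m$ and is independent of $\widetilde{\mathbf W}_2$. A second application of Lemma 12, conditionally on $\Gamma$, shows that outside a further event of probability $e^{-m}$,
$$\|E\|_{\rm op}\le\|\widetilde{\mathbf W}_2\Gamma\|_{\rm op}\le C\sqrt m\,\|\Gamma\|_{\rm op}\le Cm\lambda_K\sqrt\zeta\le m\lambda_K/8 .$$
Since $t\le m$, the events of Steps 1 and 2 hold together with probability at least $1-6e^{-t}$.

*Step 3: the singular vectors.* Let $\mathbf V_K'$ contain the first $K$ right singular vectors of $\mathbf G$, and let $S$ be the diagonal matrix of the corresponding singular values. Then $\mathbf V_K=\mathbf G\mathbf V_K'S^{-1}$, and Weyl's inequality gives $\sigma_K(S)\ge3m\lambda_K/8$. If $P_1$ is the projection on $\mathrm{col}(F_1)$, then
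$$\|(I_m-P_1)\mathbf V_K\|_{\rm op}=\|(I_m-P_1)E\mathbf V_K'S^{-1}\|_{\rm op}\le\tfrac13 .$$
Consequently, $\sigma_K(F_1^\top\mathbf V_K)\ge\sqrt{8/9}\,\sigma_K(F_1)\ge\frac23\sqrt{m\lambda_K}$.

*Step 4: a direction in $\mathrm{col}(B_K)$.* With $\vartheta_0$ as in (A.1), put $x=(F_1^\top\mathbf V_K)^{-1}Q^\top\vartheta_0$ and $\vartheta=B_Kx$. Since $Q^\top B_K=F_1^\top\mathbf V_K$,
$$\vartheta=\vartheta_0+P\mathbf W_1^\top\Pi\mathbf V_Kx .$$
Thus $A^\top\vartheta=\eta$. By (A.1) and Steps 2 and 3,
$$\|\Sigma_W^{1/2}\vartheta\|_2\le\Big(\|\Sigma_W\|_{\rm op}^{1/2}+\frac{3\|\Gamma\|_{\rm op}}{2\sqrt{m\lambda_K}}\Big)\frac\Delta{\sqrt{\lambda_K}}\le C\Delta\sqrt\zeta .\qquad∎$$

**Proof of Theorem 7.** On $\Theta$, we have $\ell=0$ and $\zeta\le M^2/\xi+M^4p/(n\xi^2)$. Hence $\rho=r_n(K+t)+\zeta\le Ct\rho_n$. If $\rho\le c$, the conditions of Theorem 6 hold, and part 1 follows from that theorem and Lemma 1(3). If $\rho>c$, then $1\wedge Ct\rho_n=1$ for large $C$, and Lemma 1(3) alone suffices.

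For part 2, the case $\rho_n\le r_n(p)$ follows from part 1, because $R_x^*\ge R_z^*$. In the other case, note that a model in $\Theta_G$ also satisfies (1.1) with $p$ factors, $A=I_p$, $Z=X$ and $W=0$. In this representation $\zeta=0$, the separation is $\Delta_x$, and the benchmark is $R_x^*$. The classifier $\hat g_L$ does not depend on the representation.

By Lemma 1(4) and $\xi\ge1+\Delta^2$, we have $\Delta_x\asymp\Delta$ and $0\le\Delta^2-\Delta_x^2\le M^2$. Hence $\Psi_{\Delta_x}(r)\le e^{M^2/8}\Psi_\Delta(r)\le\Psi_\Delta(e^{M^2/8}r)$ for all $r\ge0$. The argument for part 1 now applies with $\rho\le Ct\,r_n(p)$.

The lower bound in part 3 follows from Theorem 2 and Markov's inequality. For the upper bound, suppose first that $\Delta\le\Delta_0\vee1$. Then $\Psi_\Delta(1\wedge Ct\rho_n)\le Ct\Delta(1\wedge\rho_n)$. Otherwise $\Delta>1$ and $\Delta^2\rho_n\le c$. For small $c$, this gives $\rho_n\le1$ and $\Psi_\Delta(Ct\rho_n)\le Cte^{t/2}\Delta\rho_ne^{-\Delta^2/8}$. In both cases, integrating the tail bound of part 1 proves the claim. ∎

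**Proof of Proposition 8.** Take $\Sigma_{Z|Y}=I_2$, $\alpha_1=-\alpha_0=e_1/2$ and $A^\top A=\xi I_2$, with $\xi=n^{-1/4}\sqrt p$. Let $W=RN$, where $N\sim N_p(0,I_p)$, the variable $R>0$ is independent of $N$, and $R^2$ is uniform on $(0,2)$. Then $\Sigma_W=I_p$, assumption (iii) holds with $\gamma=\sqrt2$, and $\rho_n\asymp n^{-1/2}$ for $p\ge n^2$.

Fix $n\ge3$ and let $p\to\infty$, keeping the same $(Z_i,R_i)_{i\le n}$. Let $\mathbf X,\mathbf Z,\mathbf W$ be the matrices of the sample, and let $\Pi_n$ be the centering matrix. Then
$$p^{-1}\Pi_n\mathbf X\mathbf X^\top\Pi_n\to\Pi_n\,\mathrm{diag}(R_i^2)\,\Pi_n\quad\text{in probability}.$$
The nonzero eigenvalues of the limit are the roots of $\sum_i(R_i^2-x)^{-1}=0$. They are almost surely simple, and the largest two exceed $R_{(3)}^2$, where $R_{(3)}$ is the third largest $R_i$. Hence the two leading left singular vectors $\mathbf V$ of $\Pi_n\mathbf X$ converge, up to signs, to a matrix $\mathbf V_\infty$ that depends only on the $R_i$.

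Let $S$ contain the two leading singular values. Then $A^\top\mathbf U_2=(\xi\mathbf Z^\top+A^\top\mathbf W^\top)\mathbf VS^{-1}$, and $A^\top\mathbf W^\top=O_{\mathbb P}(\sqrt\xi)$. Therefore, as $p\to\infty$,
$$\|A^\top\mathbf U_2\|_F\le n^{-1/4}\|\mathbf Z^\top\mathbf V_\infty\|_F/R_{(3)}+o_{\mathbb P}(1).$$
By independence, $\mathbb E\|\mathbf Z^\top\mathbf V_\infty\|_F^2=2\,\mathrm{tr}\,\mathrm{Cov}(Z)=9/2$. Also, $R_{(3)}\to\sqrt2$ in probability as $n\to\infty$. If $p_n$ grows fast enough, it follows that $\|A^\top\mathbf U_2\|_F\to0$ in probability.

Given $\mathbf U_2$ and the scale $R$ of the test point, the two class distributions of $\mathbf U_2^\top X$ are Gaussian with a common covariance that dominates $R^2I_2$. Their total variation distance is at most $1\wedge\|A^\top\mathbf U_2\|_F/R$. Averaging over $R$ proves the claim. ∎

## Appendix B. Proof of the minimax lower bounds

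By rescaling, we may take $\sigma=1$ and $\lambda=\xi$. We deduce Theorem 2 from two lemmas, which are proved in Appendices B.1 and B.2.

For $\delta>0$ and an invertible $p\times p$ matrix $T$, let $\mathbb P_T$ be the model with balanced classes and
$$X=T\{(Y-\tfrac12)\delta e_1+N\},\qquad N\sim N_p(0,I_p)\text{ independent of }Y .$$
Its Bayes error is $\Phi(-\delta/2)$.

**Lemma 9.** *Let $2\le d\le p$ and $0<\bar\varepsilon<1$. Let $\mathcal T$ be the set of matrices $T=\mathrm{diag}(T',I_{p-d})$ with $\|T-I_p\|_{\rm op}\le\bar\varepsilon$. For an absolute constant $c>0$,*
$$\inf_{\hat g}\sup_{T\in\mathcal T}\mathbb P_T\Big\{R_x(\hat g)-\Phi(-\delta/2)\ge\Psi_\delta\Big(c\min\Big\{\bar\varepsilon^2,\frac dn\Big(1+\frac1{\delta^2}\Big)\Big\}\Big)\Big\}\ge\frac17 .$$

**Lemma 10.** *Let $K\ge2$, $b=1-M^{-1/3}$ and $q=p-K+1\ge19/b^2$. With $\varepsilon^2=\frac{b^2}3\min\{1,q/(n\xi^2)\}$,*
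$$\inf_{\hat g}\sup_{\Theta_G}\mathbb P\big\{R_x(\hat g)-R_z^*\ge\Psi_\Delta(\varepsilon^2/1000)\big\}\ge\frac17 .$$

**Proof of Theorem 2.** Call a quantity $r$ *unavoidable* for a benchmark if the bound of Theorem 2 holds for that benchmark with threshold $\Psi_\Delta(c(1\wedge r))$, for some $c=c(M)\in(0,1]$. A sum of three unavoidable quantities is unavoidable, as is seen by considering the largest. A quantity that is unavoidable for $R_x^*$ is also unavoidable for $R_z^*$.

*The base model.* Let $X^0$ follow (1.1) with $A=\sqrt\xi\,(I_K,0)^\top$, $\Sigma_{Z|Y}=I_K$, $\alpha_1=-\alpha_0=\Delta e_1/2$ and $W\sim N_p(0,I_p)$. Its Bayes error is $\Phi(-\delta/2)$, where $\delta^2=\Delta^2\xi/(1+\xi)$. By Lemma 1(2), the quantity $1/(1+\xi)$ is unavoidable for $R_z^*$. This proves part 1 when $\xi<1$.

From now on let $\xi\ge1$. Then $\Delta/\sqrt2\le\delta\le\Delta$, and so $\Psi_\delta(r)\ge\Psi_\Delta(r/\sqrt2)$ for $r\le1$.

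*Embedding the models of Lemma 9.* Let $\varepsilon_0=1-M^{-1/2}$. If $\|H-I_p\|_{\rm op}\le\varepsilon_0$, the squared singular values of $H$ lie in $[1/M,M]$, and the model for $HX^0$ belongs to $\Theta_G$.

Put $D=\mathrm{diag}(\sqrt{1+\xi}\,I_K,I_{p-K})$ and $H=DTD^{-1}$. Then $(D^{-1}HX^0,Y)$ has law $\mathbb P_T$, and $D$ is known. We have $\|H-I_p\|_{\rm op}\le\sqrt{1+\xi}\,\|T-I_p\|_{\rm op}$ in general, and $H=T$ when $d=K$. Apply Lemma 9 with $(d,\bar\varepsilon)=(K,\varepsilon_0)$ and with $(d,\bar\varepsilon)=(p,\varepsilon_0/\sqrt{1+\xi})$. This shows that
$$r_n(K)\quad\text{and}\quad\xi^{-1}\wedge r_n(p)\quad\text{are unavoidable for }R_x^*. \tag{B.1}$$

*Part 1.* It remains to treat $r=1\wedge p/(n\xi^2)$. If $q\ge\max\{p/2,19/b^2\}$, then $r$ is unavoidable for $R_z^*$ by Lemma 10. Otherwise $p\le CK$, so $r\le Cr_n(K)$ and (B.1) applies.

*Part 2.* Since $\rho_n^x\le r_n(K)+\{\xi^{-1}\wedge r_n(p)\}+p/(n\xi^2)$, it suffices to show that $r$ is unavoidable for $R_x^*$. Let $\Psi_\Delta(c_1r)$ be the threshold just obtained for $R_z^*$. If $M^2/\xi\le c_1r/2$, parts 1 and 4 of Lemma 1 give
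$$\Psi_\Delta(c_1r)-(R_x^*-R_z^*)\ge\Psi_\Delta(c_1r)-\Psi_\Delta(c_1r/2)\ge\Psi_\Delta(c_1r/2),$$
as required. Otherwise $r\le C/\xi$. Since also $r\le p/n\le r_n(p)$, the claim then follows from (B.1). ∎

### B.1. Proof of Lemma 9

There are unit vectors $J_1,\dots,J_{N_0}$ in $\mathrm{span}(e_2,\dots,e_d)$ with $N_0\ge2$, $\log N_0\ge cd$ and pairwise distances at least $1/2$. For $d\ge9$, this follows from the Varshamov–Gilbert bound (Tsybakov, 2009, Lemma 2.9). For $d\le8$, take two antipodal vectors.

Let $0<\varepsilon\le\bar\varepsilon/2$. We construct two families $\{T_j\}\subset\mathcal T$, and write $\mathcal E_j(g)$ for the excess risk under $\mathbb P_{T_j}$. For each family we show that
$$\mathcal E_i(g)\vee\mathcal E_j(g)\ge\Psi_\delta(c\varepsilon^2)\qquad\text{for all }g\text{ and all }i\ne j. \tag{B.2}$$

*Unknown mean.* Let $T_j$ be the plane rotation that maps $e_1$ to $\mu_j=\sqrt{1-\varepsilon^2}\,e_1+\varepsilon J_j$. Then $\|T_j-I_p\|_{\rm op}\le2\varepsilon$. The Kullback–Leibler divergence between two of these models is at most $\delta^2\varepsilon^2/2$ per observation.

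In the equal mixture of models $i$ and $j$, the difference between the two class densities has the sign of $\sinh(\delta\mu_i^\top x/2)+\sinh(\delta\mu_j^\top x/2)$. This is the sign of $(\mu_i+\mu_j)^\top x$. The average of the two risks is therefore minimized by the corresponding halfspace, whose risk in both models is
$$\Phi\Big(-\frac\delta2\sqrt{1-\|\mu_i-\mu_j\|_2^2/4}\Big).$$
Since $\|\mu_i-\mu_j\|_2\ge\varepsilon/2$, Lemma 1(2) gives (B.2).

*Unknown covariance.* Let $T_j=I_p+\varepsilon e_1J_j^\top$. The divergence is now at most $2\varepsilon^2$ per observation. In model $j$, formula (2.2) holds with $Z=X$, separation $\delta$ and score $U=(e_1-\varepsilon J_j)^\top X$. The last $p-1$ coordinates of $X$ are standard normal and independent of this score.

Condition on these coordinates. The Bayes rules of models $i$ and $j$ disagree when $e_1^\top X$ lies between $\varepsilon J_i^\top X$ and $\varepsilon J_j^\top X$. This interval has length $\beta=\varepsilon|(J_i-J_j)^\top X|$. On its middle half, $g$ differs from one of the two Bayes rules, and both weights $w$ are at least $e^{-\delta^2/8}\varphi(\beta)\sinh(\delta\beta/8)$.

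Now $\beta\sim|N(0,\tau^2)|$ with $\tau\in[\varepsilon/2,1]$. Put $v=\tau^2/(1+\tau^2)\ge\varepsilon^2/8$. A variable $\beta'\sim N(0,v)$ satisfies $\mathbb E[\beta'\sinh(a\beta')]=ave^{a^2v/2}$. Therefore
$$\mathcal E_i(g)+\mathcal E_j(g)\ge\frac{e^{-\delta^2/8}}2\,\mathbb E\big[\beta\varphi(\beta)\sinh(\delta\beta/8)\big]=\frac{\Psi_\delta(v/16)}{\sqrt{2\pi(1+\tau^2)}},$$
which gives (B.2).

*Conclusion.* Take $\varepsilon^2=c'\min\{\bar\varepsilon^2,d/(n\delta^2)\}$ in the first family and $\varepsilon^2=c'\min\{\bar\varepsilon^2,d/n\}$ in the second. For a small absolute constant $c'$, all divergences between the laws of $\mathbf D$ are at most $\frac12\log N_0$. By (B.2), the events $\{\mathcal E_j(\hat g)<\Psi_\delta(c\varepsilon^2)\}$ are disjoint. By Lemma 13, one of them has probability less than $6/7$ under its own model. Using the family with the larger $\varepsilon$ proves the lemma. ∎

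### B.2. Proof of Lemma 10

*Step 1: the prior.* Let the classes be balanced, and let $U\mid Y\sim N((Y-\frac12)\Delta,1)$. Let $V,Z_2,\dots,Z_{K-1}$ be independent standard normal variables, independent of $(U,Y)$. For $a\in\mathbb R^q$, set
$$Z=(U+bV,Z_2,\dots,Z_{K-1},V)^\top,\qquad A=\begin{pmatrix}\sqrt\xi\,I_{K-1}&0\\0&a\end{pmatrix},\qquad W\sim N_p(0,I_p).$$
This model has separation $\Delta$ and score $U$, and the eigenvalues of $\Sigma_{Z|Y}$ lie in $[(1-b)^2,(1+b)^2]$. Since $(1-b)^3=1/M$ and $(1+b)^3\le M$, it belongs to $\Theta_G$ whenever $|\,\|a\|_2^2/\xi-1|\le b$.

Draw $a\sim N_q(0,(\xi/q)I_q)$. By Chebyshev's inequality, the model lies outside $\Theta_G$ with probability at most $2/(qb^2)\le2/19$.

Let $\mathbf D^+$ consist of the training data and their latent factors. Given $\mathbf D^+$, the vector $a$ has law $N_q(\hat a,\tau^2I_q)$, where $\tau^{-2}=q/\xi+\sum_{i\le n}V_i^2$. Hence
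$$\tau^2\le\frac\xi q,\qquad\mathbb E\|\hat a\|_2^2=\mathbb E[\xi-q\tau^2]=\xi\,\mathbb E\Big[\tau^2\sum_{i\le n}V_i^2\Big]\le\frac{n\xi^2}q. \tag{B.3}$$

*Step 2: changing the law of the test point.* Let $\mathbb P_u$ be the joint law of $(a,\mathbf D^+)$ and the factors and noise of a test point with score $U=u$. Write $X'$ and $W'$ for the last $q$ coordinates of its $X$ and $W$, and put $z=u/b$.

Define $\mathbb Q_u$ by changing only the law of $(V,W')$, as follows. Draw $V_0\sim N(0,1)$ independently of $(a,\mathbf D^+)$, set $V=V_0-z$, and draw
$$W'\mid a,\mathbf D^+,V_0\ \sim\ N_q\big(z\hat a,\ \{1+4\tau^2(zV_0)_+\}I_q\big).$$
Under $\mathbb Q_u$, the first factor is $u+bV=bV_0$, and
$$X'=\hat aV_0+(a-\hat a)(V_0-z)+(W'-z\hat a).$$
Since $(V_0-z)^2+4(zV_0)_+=(|V_0|+|z|)^2$, integrating out $a$ gives
$$X'\mid\mathbf D^+,V_0\ \sim\ N_q\big(\hat aV_0,\ \{1+\tau^2(|V_0|+|z|)^2\}I_q\big).$$
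Thus $(\mathbf D,X)$ has the same law under $\mathbb Q_u$ and $\mathbb Q_{-u}$. By the chain rule, the inequality $x-\log(1+x)\le x^2/2$ for $x\ge0$, and (B.3),
$$\mathrm{KL}(\mathbb Q_u,\mathbb P_u)\le\frac{z^2}2+\frac{z^2}2\mathbb E\|\hat a\|_2^2+\frac q4\,\mathbb E\big[16\tau^4(zV_0)_+^2\big]\le z^2\Big(\frac12+\frac{n\xi^2}{2q}+\frac{2\xi^2}q\Big)\le\frac{u^2}{\varepsilon^2}. \tag{B.4}$$

*Step 3: the excess risk.* Fix a classifier $\hat g$. Its excess risk $\mathcal E=R_x(\hat g)-R_z^*$ is a function of $(a,\mathbf D)$. The event $\Omega=\{\mathcal E<\Psi_\Delta(\varepsilon^2/1000)\}$ therefore has the same probability under every $\mathbb P_u$ and $\mathbb Q_u$. Suppose that this probability is at least $3/4$.

Let $u>0$. By Step 2, $\mathbb Q_u\{\hat g(X)=0\}+\mathbb Q_{-u}\{\hat g(X)=1\}=1$. One of these two events therefore still has probability at least $1/4$ after intersection with $\Omega$. For any event $F$, the data processing inequality gives $\mathbb Q(F)\log\{1/\mathbb P(F)\}\le\mathrm{KL}(\mathbb Q,\mathbb P)+\log2$. With (B.4), we obtain
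$$\mathbb P_u\{\hat g(X)=0,\ \Omega\}+\mathbb P_{-u}\{\hat g(X)=1,\ \Omega\}\ge\frac1{16}e^{-4u^2/\varepsilon^2}.$$
Now use (2.2), Fubini's theorem, the bound $\varepsilon\le1$, and Lemma 14 with $v=\varepsilon^2/9$:
$$\mathbb E[\mathcal E\,\mathbf 1_\Omega]\ge\frac{e^{-\Delta^2/8}}{16\sqrt{2\pi}}\int_0^\infty\sinh\Big(\frac{\Delta u}2\Big)e^{-u^2/(2v)}du\ge\frac{3\,\Psi_\Delta(2v/3)}{64\sqrt{2\pi}}>\Psi_\Delta\Big(\frac{\varepsilon^2}{1000}\Big).$$
This contradicts the definition of $\Omega$.

Hence $\Omega$ fails with probability more than $1/4$. With probability at least $1/4-2/19>1/7$, it fails and the model belongs to $\Theta_G$. Some fixed $a$ whose model lies in $\Theta_G$ therefore satisfies $\mathbb P(\Omega^c\mid a)\ge1/7$. ∎

## Appendix C. Auxiliary lemmas

The first lemma is Theorem 5.39 and Remark 5.40 of Vershynin (2012), applied to an orthonormal basis of $\mathcal V$.

**Lemma 11.** *Let $\mathcal V$ be a linear space of random variables, of dimension at most $d$, on which $\|f\|_{\psi_2}\le C_0\|f\|$. Let $\langle\cdot,\cdot\rangle_m$ be the empirical inner product based on $m\ge d+t$ independent observations. With probability at least $1-2e^{-t}$,*
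$$|\langle f,f'\rangle_m-\langle f,f'\rangle|\le C\sqrt{(d+t)/m}\ \|f\|\|f'\|\qquad\text{for all }f,f'\in\mathcal V,$$
*where $C$ depends only on $C_0$.*

The next lemma is Lemma 22 of Bing et al. (2021).

**Lemma 12.** *Let the $m$ rows of $\widetilde{\mathbf W}$ be independent copies of the vector $\widetilde W$ in (iii), and let $H$ be a fixed matrix with $p$ rows. With probability at least $1-e^{-m}$,*
$$\|\widetilde{\mathbf W}H\|_{\rm op}\le C\big(\|H\|_F+\sqrt m\,\|H\|_{\rm op}\big).$$

The third is Birgé's version of Fano's inequality (Massart, 2007, Corollary 2.18).

**Lemma 13.** *Let $\mathbb P_1,\dots,\mathbb P_{N_0}$, with $N_0\ge2$, have pairwise Kullback–Leibler divergences at most $\bar K$. For any disjoint events $F_1,\dots,F_{N_0}$,*
$$\min_j\mathbb P_j(F_j)\le\max\Big\{\frac{2e}{2e+1},\ \frac{\bar K}{\log N_0}\Big\}.$$

**Lemma 14.** *For $a,v>0$,*
$$av\,e^{a^2v/3}\le\int_0^\infty\sinh(au)\,e^{-u^2/(2v)}du\le av\,e^{a^2v/2}.$$

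*Proof.* Termwise integration shows that the integral equals $av\sum_{k\ge0}(a^2v)^k/(2k+1)!!$. The claim follows from $2^kk!\le(2k+1)!!\le3^kk!$. ∎
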